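\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\disp}{disp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\title[A sharp dichotomy for displacement equivalence]{A sharp dichotomy for displacement equivalence of Delone sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smilansky and Solomon showed that a minimal space of Delone sets in $\R^d$ represents either one or continuum many bounded displacement classes. We extend this to every relation in the displacement hierarchy of Dymond and Kalu\v{z}a, and find the exact growth rate at which the alternative changes. We then determine the relations themselves. Up to Borel bireducibility, in every dimension and for every sublinear growth rate, they are precisely the relation with one class and the non-smooth $\sigma$-compact equivalence relations. Finally, without minimality, a class that contains no lattice is null for every invariant probability measure.
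\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{Delone set} is a uniformly discrete and relatively dense subset of $\R^d$. We use the supremum norm, and for a bijection $f:\Lambda\to\Gamma$ between Delone sets we put
\[\disp_R(f)=\sup\{\norm{f(x)-x} : x\in\Lambda,\ \norm{x}\le R\}.\]
A \emph{gauge} is a concave non-decreasing function $\phi:[0,\infty)\to[1,\infty)$ with $\phi(t)=o(t)$. Following Dymond and Kalu\v{z}a \cite{DK}, we call $\Lambda$ and $\Gamma$ \emph{$\phi$-equivalent}, and write $\Lambda\sim_\phi\Gamma$, if some bijection between them has $\disp_R(f)=O(\phi(R))$. The gauge $\phi\equiv1$ gives \emph{bounded displacement (BD) equivalence}, and a set that is BD-equivalent to a lattice is \emph{uniformly spread}. Sublinearity costs nothing, since any two Delone sets admit a bijection with $\disp_R(f)=O(R)$, see \cite[\S2]{DK}.

By a \emph{space of Delone sets} we mean a non-empty translation invariant collection $\X$ of Delone sets that is compact in the Chabauty--Fell topology. In this topology two sets are close if, within a large ball around the origin, each lies in a small neighborhood of the other. The space is \emph{minimal} if all its translation orbits are dense. Smilansky and Solomon \cite[Theorem 1.1]{SS} proved that a minimal space either consists of uniformly spread sets forming one BD-class, or represents $2^{\aleph_0}$ BD-classes.

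Our first result treats all gauges by means of a single function. For a finite set $S\subset\Z^d$ let $\nu_\Lambda(S)$ be the number of points of $\Lambda$ in $S+[0,1)^d$, and let $\partial S$ be the set of nearest-neighbor edges of $\Z^d$ with exactly one endpoint in $S$. With $B_R=\Z^d\cap[-R,R]^d$, define
\[
\Delta_{\Lambda,\Gamma}(R)=\max_{\varnothing\ne S\subset B_R}\frac{|\nu_\Lambda(S)-\nu_\Gamma(S)|}{\#\partial S},
\qquad
\Delta_\X(R)=\sup_{\Lambda,\Gamma\in\X}\Delta_{\Lambda,\Gamma}(R).
\]
We write $E_0$ for the relation of eventual equality on $\{0,1\}^\N$.

\begin{thm}\label{thm:main}
Let $\X$ be a minimal space of Delone sets in $\R^d$ and let $\phi$ be a gauge. Then either
\begin{enumerate}
\item $\Delta_\X=O(\phi)$, and there is $\alpha>0$ such that $\Lambda\sim_\phi\alpha\Z^d$ for all $\Lambda\in\X$, or
\item $\Delta_\X\ne O(\phi)$, every $\phi$-class is meagre in $\X$, and there is a continuous injection $\iota:\{0,1\}^\N\to\X$ such that $\iota(a)\sim_\phi\iota(b)$ if and only if $a\,E_0\,b$. In particular, $\X$ represents $2^{\aleph_0}$ $\phi$-classes.
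\end{enumerate}
For $\phi\equiv 1$ the same holds if, instead of being minimal, $\X$ has a dense orbit and an invariant probability measure of full support.
\end{thm}

Cardinality is a coarse measure of an equivalence relation, and the standard finer one is Borel reducibility. For equivalence relations $E,E'$ on standard Borel spaces, write $E\le_B E'$ if there is a Borel map $f$ such that $x\,E\,y$ if and only if $f(x)\,E'f(y)$. The relations are \emph{bireducible} if also $E'\le_B E$. A relation is \emph{smooth} if it is reducible to equality on $\R$, and a relation on a Polish space $Z$ is $K_\sigma$ if it is a $\sigma$-compact subset of $Z\times Z$.

On a minimal space $\sim_\phi$ is always $K_\sigma$, see Lemma \ref{lem:stable}. In case (2) it is not smooth, because $E_0$ is not. One might expect a further restriction, for instance that in case (2) it is always as complex as a $K_\sigma$ relation can be. Our second result says that there is none.

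\begin{thm}\label{thm:list}
Let $d\ge1$, let $\phi$ be a gauge, and let $E$ be a $K_\sigma$ equivalence relation on a non-empty Polish space. The following are equivalent.
\begin{itemize}
\item[(i)] $E$ is bireducible with $\phi$-equivalence on some minimal space of Delone sets in $\R^d$.
\item[(ii)] $E$ has a single class, or $E$ is not smooth.
\end{itemize}
The space in \textup{(i)} can be chosen to consist of translates of subsets of $\frac13\Z^d$, and so to have finite local complexity.
\end{thm}

The third result needs neither minimality nor compactness.

\begin{thm}\label{thm:measure}
Let $\mu$ be a translation invariant Borel probability measure on the Delone sets of $\R^d$, and let $\phi$ be a gauge. Then every $\phi$-class of positive $\mu$-measure contains a lattice.
\end{thm}

The proofs go as follows. In \S\ref{sec:criterion} we show that $\Lambda\sim_\phi\Gamma$ if and only if $\Delta_{\Lambda,\Gamma}=O(\phi)$. After studying $\Delta_\X$ in \S\ref{sec:spaces}, we show in \S\ref{sec:main} that a generic pair of sets has asymptotically the largest possible discrepancy at infinitely many scales, which gives Theorem \ref{thm:main}. Theorem \ref{thm:measure} is proved in \S\ref{sec:measure} by a stopping time argument. In \S\ref{sec:construction} we build a hierarchical system whose singular part carries a prescribed relation, and in \S\ref{sec:list} we prove Theorem \ref{thm:list} by showing that the rest of the system contributes no more than $E_0$. Appendix \ref{app} contains the facts on $K_\sigma$ relations that we need.

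The study of BD-equivalence through discrepancy and Hall's theorem is due to Laczkovich \cite{La}; see \cite{ST} for a version for measures and \cite{SS2} for a survey. His criterion was extended to pairs of Delone sets in \cite{FSS} and \cite[Theorem 2.3]{SS}, and this is the case $\phi\equiv1$ of Theorem \ref{thm:criterion} below. Under finite local complexity, the dichotomy of \cite{SS} was found independently by Frettl\"oh, Garber and Sadun \cite{FGS}. Both papers construct sets indexed by binary words so that words differing infinitely often give inequivalent sets. In Theorem \ref{thm:main} the remaining pairs of words give equivalent sets, which is what excludes smoothness. Dudko and Favorov \cite{DF} showed that a set at uniformly bounded distance from all its translates is uniformly spread, and our averaging arguments are in the same spirit. The Dymond--Kalu\v{z}a hierarchy is mentioned in \cite[\S1]{SS} as a setting for an analogue of the dichotomy, along with biLipschitz equivalence, which we do not treat.

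The spaces in Theorem \ref{thm:list} are built for the purpose, and we leave the following open.

\begin{question}
Which relations arise as BD-equivalence on primitive substitution tiling spaces?
\end{question}

\subsection{Consequences of the main results}

\subsubsection{Optimal displacement}
The function $\Delta_\X$ measures exactly how badly BD-equivalence fails. The following is proved in \S\ref{sec:main}.

\begin{cor}\label{cor:optimal}
Let $\X$ be a minimal space with no uniformly spread element. Any two sets in $\X$ admit a bijection with $\disp_R(f)=O(\Delta_\X(R))$, and there are $2^{\aleph_0}$ sets in $\X$ no two of which admit a bijection with $\disp_R(f)=o(\Delta_\X(R))$.
\end{cor}

\subsubsection{Classification by invariants}
The next corollary is immediate from Theorems \ref{thm:main} and \ref{thm:measure}. It covers the substitution, cut-and-project and multiscale examples of \cite[\S1.1]{SS}.

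\begin{cor}
In a minimal space with no uniformly spread element, every BD-class is meagre and is null for every invariant probability measure, and no real-valued Borel function is a complete invariant for BD-equivalence.
\end{cor}

By Theorem \ref{thm:list}, BD-equivalence on such a space may be bireducible with $E_0$, while on another such space every $K_\sigma$ relation may reduce to it.

\subsubsection{Random Delone sets}
The relation $\sim_\phi$ is Borel by Theorem \ref{thm:criterion}, and its classes are translation invariant. By Silver's theorem \cite{Si}, a Borel equivalence relation has either countably many or $2^{\aleph_0}$ classes. Theorem \ref{thm:measure} therefore gives the following.

\begin{cor}
Let $\mu$ be an ergodic invariant probability measure on Delone sets and let $\phi$ be a gauge. Either almost all sets are $\phi$-equivalent to one lattice, or every Borel set of positive measure represents $2^{\aleph_0}$ $\phi$-classes.
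\end{cor}

\section{A necessary and sufficient condition for $\phi$-equivalence}\label{sec:criterion}

\subsection{Notation}
We write $\fl{x}\in\Z^d$ for the coordinatewise integer part of $x$, and regard $\nu_\Lambda$ as a function on $\Z^d$. For $\sigma:\Z^d\to\R$ we set $\sigma(S)=\sum_{z\in S}\sigma(z)$ and
\[\norm{\sigma}_\phi=\sup_{R\ge0}\ \max_{\varnothing\neq S\subset B_R}\frac{|\sigma(S)|}{\phi(R)\,\#\partial S}.\]
Thus $\Delta_{\Lambda,\Gamma}=O(\phi)$ means $\norm{\nu_\Lambda-\nu_\Gamma}_\phi<\infty$. The maps $\Lambda\mapsto\nu_\Lambda(S)$ are Borel. By concavity $\phi(t)/t$ is non-increasing, and $\phi$ is Lipschitz on $[t_0,\infty)$ with constant $\phi(t_0)/t_0$.

Every axis-parallel lattice line that meets $S$ contains at least two edges of $\partial S$. Hence
\begin{equation}\label{eq:iso}
2d\,\#S\le(2R+1)\,\#\partial S\qquad\text{for }S\subset B_R .
\end{equation}
Only $O(\#\partial S)$ of the cubes $x+[0,\alpha)^d$, $x\in\alpha\Z^d$, meet the boundary of $S+[0,1)^d$. Hence
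\begin{equation}\label{eq:lattice}
\norm{\nu_{\alpha\Z^d}-\alpha^{-d}}_\phi<\infty\qquad\text{for all }\alpha>0 .
\end{equation}

\subsection{$\phi$-equivalence}
It is important that the first estimate is linear in the displacement.

\begin{lem}\label{lem:transport}
Let $f:\Lambda\to\Gamma$ be a bijection, where $\nu_\Lambda,\nu_\Gamma\le b$ pointwise. Let $S\subset\Z^d$ be finite and let $m\ge1$ be an integer. If $\norm{\fl{f(x)}-\fl{x}}\le m$ whenever $\fl x$ or $\fl{f(x)}$ lies in $S$, then
\[|\nu_\Lambda(S)-\nu_\Gamma(S)|\le 2^{d+2}\,b\,m\,\#\partial S.\]
\end{lem}

\begin{proof}
Moving in unit steps shows that $\sum_z|1_S(z+v)-1_S(z)|\le\norm v\,\#\partial S$ for $v\in\Z^d$. Therefore the function
\[e(z)=\frac1{\#B_m}\sum_{v\in B_{2m}}|1_S(z+v)-1_S(z)|\]
has sum at most $2^{d+1}m\,\#\partial S$. If $\norm{z-z'}\le m$, then averaging the triangle inequality over an intermediate point in $z+B_m$ gives $|1_S(z)-1_S(z')|\le e(z)+e(z')$. Sum this over the pairs $(\fl x,\fl{f(x)})$ with an entry in $S$.
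\end{proof}

For an edge $e=\{z,z'\}$ put $\phi(e)=\max\{\phi(\norm z),\phi(\norm{z'})\}$.

\begin{lem}\label{lem:weighted}
If $\norm\sigma_\phi<\infty$ and $g:\Z^d\to[0,1]$ has finite support, then
\[\Big|\sum_z g(z)\sigma(z)\Big|\le12\norm\sigma_\phi\sum_{e=\{z,z'\}}\phi(e)\,|g(z)-g(z')| .\]
\end{lem}

\begin{proof}
Integrating over the level sets $\{g>s\}$ reduces the claim to $g=1_S$. For $k\ge0$ let $D_k=\{z:\phi(\norm z)<2^k\}$. Each $D_k$ is empty, a box $B_R$, or all of $\Z^d$, and $D_0=\varnothing$. Put $S_k=S\cap(D_k\setminus D_{k-1})$, so that $|\sigma(S_k)|\le2^k\norm\sigma_\phi\#\partial S_k$. Let $l(e)$ be the least $k$ with $e\subset D_k$. We claim that
\[\#\partial S_k\le3\,\#\{e\in\partial S: l(e)\ge k\}.\]
An edge of $\partial S_k\cap\partial S$ has $l(e)\ge k$. Any other edge of $\partial S_k$ lies inside $S$ and leaves the box $D_j$, where $j\in\{k-1,k\}$. Prolong it outwards to a ray. The ray leaves $S$ through an edge $e$ with $l(e)>j$, and for fixed $j$ different edges give disjoint rays outside $D_j$. This proves the claim. Since $\sum_{k=1}^{l(e)}2^k\le4\phi(e)$, summing over $k$ proves the lemma.
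\end{proof}

\begin{thm}\label{thm:criterion}
Let $\Lambda,\Gamma$ be Delone sets and let $\phi$ be a gauge. Then $\Lambda\sim_\phi\Gamma$ if and only if $\Delta_{\Lambda,\Gamma}=O(\phi)$.
\end{thm}

\begin{proof}
Suppose $\disp_R(f)=O(\phi(R))$. As $\phi$ is sublinear, $\norm x\le2\norm{f(x)}+O(1)$. So Lemma \ref{lem:transport} applies to every $S\subset B_R$ with $m=O(\phi(R))$.

Conversely, suppose $C=\norm{\nu_\Lambda-\nu_\Gamma}_\phi<\infty$. Functions on $\Z^d$ will be evaluated at $x\in\R^d$ through $\fl x$. Choose an integer $L\ge1$ such that $\nu_\Lambda(z+B_L)$ and $\nu_\Gamma(z+B_L)$ are positive for all $z$. Let $M\ge\max\{8L,\,48dC\,\#B_L\}$, and take $t_0$ so large that $\psi(z)=M\phi(\norm z+t_0)$ is $\frac1{10}$-Lipschitz. Join $x\in\Lambda$ to $y\in\Gamma$ if
\[\norm{\fl x-\fl y}\le3\max\{\psi(x),\psi(y)\}.\]
Joined points satisfy $\norm{\fl x-\fl y}\le5\min\{\psi(x),\psi(y)\}$. So this bipartite graph is locally finite, and a perfect matching in it would show that $\Lambda\sim_\phi\Gamma$. By the Hall--Rado theorem \cite{Ra} and symmetry, it suffices to show that every finite non-empty $P\subset\Lambda$ has at least $\#P$ neighbors. Let $N$ be the set of its neighbors, and define on $\Z^d$
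\[h(z)=\frac{\dist(z,\fl P)}{\psi(z)},\qquad g(z)=\min\{1,\max\{0,2-h(z)\}\}.\]
Then $g$ has finite support, $g=1$ on $P$, and every $y\in\Gamma$ with $h(y)\le3$ belongs to $N$. Hence
\begin{equation}\label{eq:hall}
\#N-\#P=\sum_{y\in N}(1-g(y))+\sum_{x\in\Lambda\setminus P}g(x)-\sum_{z}g(z)(\nu_\Lambda-\nu_\Gamma)(z).
\end{equation}
If $h(z)\le3$, then for every $z'$
\begin{equation}\label{eq:slow}
|h(z')-h(z)|\le\frac{\norm{z-z'}+h(z)|\psi(z)-\psi(z')|}{\psi(z')}\le\frac{2\norm{z-z'}}{M\phi(\norm{z'})}.
\end{equation}
Let $T$ be the set of endpoints of edges on which $g$ is not constant. Such an edge $e=\{z,z'\}$ has an endpoint with $h<2$ and an endpoint with $h>1$. By \eqref{eq:slow} we get $\frac34<h<\frac94$ on $T$, and $\phi(e)|g(z)-g(z')|\le2/M$. There are at most $d\,\#T$ such edges, so by Lemma \ref{lem:weighted} the last sum in \eqref{eq:hall} is at most $24dC\,\#T/M$.

For $z\in T$ pick $x_z\in\Lambda$ and $y_z\in\Gamma$ with integer parts in $z+B_L$. By \eqref{eq:slow}, $h(x_z)$ and $h(y_z)$ are within $\frac14$ of $h(z)$. Thus $x_z\notin P$, $y_z\in N$ and $g(x_z)+1-g(y_z)\ge\frac12$. Each point is picked at most $\#B_L$ times, so the first two sums in \eqref{eq:hall} add up to at least $\#T/(2\,\#B_L)$. By the choice of $M$ we obtain $\#N\ge\#P$.
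\end{proof}

\section{The discrepancy of a space of Delone sets}\label{sec:spaces}

In this section $\X$ is a space of Delone sets with a dense orbit. Its elements then have common constants of uniform discreteness and relative denseness. In particular $\Delta_\X(R)<\infty$ for each $R$.

\begin{lem}\label{lem:stable}
There is a constant $c=c(\X)$ with the following properties.
\begin{itemize}
\item[(a)] $\Delta_{\Lambda,\Lambda+v}(R)\le c(1+\norm v)$ for all $\Lambda\in\X$, $v\in\R^d$ and $R\ge0$.
\item[(b)] Given $\Lambda\in\X$ and $R\ge0$, we have $\Delta_{\Lambda,\Gamma}(R)\le c$ for all $\Gamma\in\X$ close enough to $\Lambda$.
\end{itemize}
Consequently $\sim_\phi$ is a $K_\sigma$ relation on $\X$.
\end{lem}

\begin{proof}
Part (a) follows from Lemma \ref{lem:transport}. For (b), if $\Gamma$ is close to $\Lambda$, then by uniform discreteness the points of the two sets in and near $[-R-1,R+1]^d$ are paired off at distances less than $1$. For $S\subset B_R$, a pair contributes to $\nu_\Lambda(S)-\nu_\Gamma(S)$ only if it lies within distance $1$ of the boundary of $S+[0,1)^d$. There are $O(\#\partial S)$ such pairs.

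By (b), the closure of $\{(\Lambda,\Gamma):\norm{\nu_\Lambda-\nu_\Gamma}_\phi\le n\}$ is contained in the analogous set with bound $n+2c$. By Theorem \ref{thm:criterion}, $\sim_\phi$ is the union of these closures.
\end{proof}

\begin{lem}\label{lem:average}
If $\Delta_\X=O(\phi)$, then all elements of $\X$ are $\phi$-equivalent to one lattice $\alpha\Z^d$.
\end{lem}

\begin{proof}
Since $\R^d$ is amenable, $\X$ carries an invariant probability measure $\mu$. There is $\rho>0$ with $\int\nu_\Gamma(S)\,d\mu(\Gamma)=\rho\,\#S$ for all finite $S$. Integrating over $\Gamma$ gives $|\nu_\Lambda(S)-\rho\,\#S|\le\Delta_\X(R)\,\#\partial S$ for $\Lambda\in\X$ and $S\subset B_R$. Now apply \eqref{eq:lattice} with $\alpha=\rho^{-1/d}$, and Theorem \ref{thm:criterion}.
\end{proof}

\begin{lem}\label{lem:concave}
There is a concave non-decreasing $\omega:[0,\infty)\to[1,\infty)$ such that $1+\Delta_\X\le\omega\le7(1+\Delta_\X)$ on $[1,\infty)$.
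\end{lem}

\begin{proof}
Let $m,n\ge1$ be integers and $S\subset B_n$. Consider the $m$ diagonal shifts of the partition of $\Z^d$ into cubes of side $m$. Each edge is cut by exactly one of them, so one of them cuts at most $d\,\#S/m$ of the edges inside $S$. It splits $S$ into translates of subsets of $B_m$, which by \eqref{eq:iso} have total boundary at most $(1+3n/m)\#\partial S$. Since $\X$ is invariant, $\Delta_\X(n)\le(1+3n/m)\Delta_\X(m)$. Take $\omega(t)=\inf_{m\ge1}(1+3t/m)(1+\Delta_\X(m))$; the upper bound follows from $m=\fl t$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Call a sequence $(W_n)$ of subsets of $\X\times\X$ \emph{separating} if it is decreasing and each $W_n$ is open, dense, symmetric and disjoint from the diagonal.

\begin{lem}\label{lem:generic}
Let $\X$ be minimal and suppose that $\Delta_\X(R_j)\to\infty$. There is a separating sequence $(W_n)$ such that every $(\Lambda,\Gamma)\in\bigcap_nW_n$ satisfies
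\[\limsup_{j\to\infty}\frac{\Delta_{\Lambda,\Gamma}(R_j)}{\Delta_\X(R_j)}=1.\]
\end{lem}

\begin{proof}
Let $W_n$ be the interior of the set of pairs with $\Delta_{\Lambda,\Gamma}(R_j)>(1-\frac1n)\Delta_\X(R_j)$ for some $j\ge n$. Only density needs proof. Let $U,V\subset\X$ be open and non-empty. By minimality and compactness there is $L$ such that every element of $\X$ can be moved into $U$, and also into $V$, by a vector of norm at most $L$. Given $j$, choose a pair with $\Delta_{\Lambda,\Gamma}(R_j)\ge\Delta_\X(R_j)-1$, and move $\Lambda$ into $U$ and $\Gamma$ into $V$. By Lemma \ref{lem:stable}, all pairs near the resulting one have discrepancy at least $\Delta_\X(R_j)-1-2c(L+2)$ at $R_j$. Taking $j$ large shows that $W_n$ meets $U\times V$.
\end{proof}

\begin{lem}\label{lem:support}
Suppose that $\X$ has a dense orbit and an invariant probability measure of full support, and that $\Delta_\X$ is unbounded. There is a separating sequence $(W_n)$ such that no pair in $\bigcap_nW_n$ is BD-equivalent.
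\end{lem}

\begin{proof}
Put $\delta(\Lambda,\Gamma)=\sup_R\Delta_{\Lambda,\Gamma}(R)$ and let $W_n$ be the complement of the closure of $\{\delta\le n\}$. Again only density needs proof. If it fails, then $\delta$ is bounded on a non-empty open set $U\times V$, by Lemma \ref{lem:stable}(b). So $\delta\le C$ on $U\times U$ for some $C$.

Translating both arguments by the same integer vector preserves $\delta$. By Lemma \ref{lem:stable}(a), translating both by the same real vector changes it by at most $4c$. Let $\Lambda$ have a dense orbit. If $U\cap(U-v)\neq\varnothing$, then some translate of $\Lambda$ lies in this set, and so $\delta(\Lambda,\Lambda+v)\le C+4c$.

These vectors $v$ are relatively dense. Indeed, $U$ has positive measure, so there is a finite maximal family of disjoint translates $U-v_i$, and for any $v$ some $v-v_i$ is such a vector. By Lemma \ref{lem:stable}, $\delta(\Lambda,\cdot)$ is bounded on the orbit of $\Lambda$, and then on $\X$. This contradicts the unboundedness of $\Delta_\X$.
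\end{proof}

The next lemma is a standard construction of Glimm--Effros type, compare \cite[Theorem 3.4.5]{BK}.

\begin{lem}\label{lem:cantor}
Let $\X$ have a dense orbit and let $(W_n)$ be separating. There is a continuous injection $\iota:\{0,1\}^\N\to\X$ such that $\iota(a)$ is a translate of $\iota(b)$ if $a\,E_0\,b$, and $(\iota(a),\iota(b))\in\bigcap_nW_n$ otherwise.
\end{lem}

\begin{proof}
Fix a metric on $\X$ and put $U_0=\X$. We choose non-empty open sets $U_n$ and vectors $t_n$ such that, writing $t(a)=\sum_ia_it_i$ for a finite binary word $a$,
\begin{itemize}
\item the closures of $U_n$ and $U_n+t_n$ lie in $U_{n-1}$;
\item $U_n+t(a)$ has diameter at most $1/n$ for $a\in\{0,1\}^n$;
\item $(U_n+t(a))\times(U_n+t_n+t(b))\subset W_n$ for $a,b\in\{0,1\}^{n-1}$.
\end{itemize}
The pairs $(\Lambda,\Gamma)$ with $(\Lambda+t(a),\Gamma+t(b))\in W_n$ for all $a,b\in\{0,1\}^{n-1}$ form a dense open set. It contains a pair $(\Lambda,\Lambda+t_n)\in U_{n-1}\times U_{n-1}$ from the dense orbit, and we let $U_n$ be a small neighborhood of $\Lambda$.

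Define $\iota(a)$ to be the unique point of $\bigcap_n(U_n+t(a_1\cdots a_n))$. This map is continuous. If $a\,E_0\,b$, then $\iota(b)=\iota(a)+\sum_i(b_i-a_i)t_i$. If $a_n\ne b_n$, then $(\iota(a),\iota(b))\in W_n$, which gives both injectivity and the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\Delta_\X=O(\phi)$, then (1) holds by Lemma \ref{lem:average}. Otherwise there is a separating sequence whose intersection contains no $\phi$-equivalent pair. In the minimal case this follows from Lemma \ref{lem:generic} and Theorem \ref{thm:criterion}, choosing $R_j$ with $\Delta_\X(R_j)/\phi(R_j)\to\infty$. In the other case it is Lemma \ref{lem:support}. So $\sim_\phi$ is meagre in $\X\times\X$. A non-meagre Borel set has a non-meagre square, hence every class is meagre. Lemma \ref{lem:cantor} provides $\iota$, and the count follows because $E_0$-classes are countable and $\X$ has at most $2^{\aleph_0}$ elements.
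\end{proof}

If a minimal space contains a uniformly spread set, then all translates of that set are matched to one lattice with a common bound on the displacement. So $\Delta_\X$ is bounded, by Lemmas \ref{lem:transport} and \ref{lem:stable}(b). Thus the case $\phi\equiv1$ contains \cite[Theorem 1.1]{SS}.

\begin{proof}[Proof of Corollary \ref{cor:optimal}]
By Lemma \ref{lem:average} we have $\Delta_\X(R)\to\infty$. Let $\omega$ be as in Lemma \ref{lem:concave}. If $\omega$ is a gauge, the first claim follows from Theorem \ref{thm:criterion}. Otherwise $\omega(t)/t$ is bounded below, and it follows from the linear bound of \cite{DK} quoted in \S\ref{sec:intro}.

Suppose that $f:\Lambda\to\Gamma$ has $\disp_R(f)=o(\omega(R))$. Choose $c_n\ge1$ with $\disp_R(f)\le c_n+\omega(R)/n$ for all $R$. Then $\phi=\inf_n(c_n+\omega/n)$ is a gauge with $\phi=o(\omega)$ and $\Lambda\sim_\phi\Gamma$, so $\Delta_{\Lambda,\Gamma}=o(\Delta_\X)$. The second claim now follows from Lemmas \ref{lem:generic} and \ref{lem:cantor}, with $R_j=j$.
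\end{proof}

\section{Proof of Theorem \ref{thm:measure}}\label{sec:measure}

Suppose that the class of $\Lambda$ has positive measure, and write $\nu=\nu_\Lambda$. The class is invariant, so after conditioning on it we may assume that it has full measure. By Theorem \ref{thm:criterion} there is $C$ such that $\mathcal G=\{\Gamma:\norm{\nu_\Gamma-\nu}_\phi\le C\}$ has measure at least $\frac9{10}$. Put
\[Q_k=\{0,\dots,2^k-1\}^d,\qquad\rho_k=\nu(Q_k)/\#Q_k,\qquad\varepsilon_k=\phi(2^k)/2^k.\]
The sequence $\varepsilon_k$ is non-increasing and tends to $0$.

\begin{lem}\label{lem:local}
If $S\subset B_{2^k}$, then $|\nu(S)-\rho_k\#S|\le12C\phi(2^k)\#\partial S$.
\end{lem}

\begin{proof}
Let $R=2^k$ and $v\in B_R$. By invariance there is $\Gamma\in\mathcal G$ with $\Gamma-v\in\mathcal G$. Since $\nu_\Gamma(S+v)=\nu_{\Gamma-v}(S)$ and $\phi(2R)\le2\phi(R)$,
\[|\nu(S+v)-\nu(S)|\le3C\phi(R)\,\#\partial S .\]
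Apply this, for $S$ and for $Q_k$, to the two sides of $\sum_{v\in Q_k}\nu(S+v)=\sum_{z\in S}\nu(Q_k+z)$. After division by $\#Q_k$ we get $|\nu(S)-\rho_k\#S|\le3C\phi(R)(\#\partial S+2d\,\#S/R)$, and \eqref{eq:iso} completes the proof.
\end{proof}

The series $\sum\varepsilon_k$ may diverge, so it is not enough to compare consecutive densities $\rho_k$. We use a decomposition of Calder\'on--Zygmund type instead.

\begin{lem}\label{lem:densities}
If $1\le i\le n$, then $|\rho_i-\rho_n|\le108\,dC\varepsilon_i$.
\end{lem}

\begin{proof}
Fix $n$. Given $\Gamma$, call $z\in Q_n$ \emph{good} if $\Gamma-z\in\mathcal G$. By Markov's inequality, the probability that more than a quarter of $Q_n$ is not good is at most $\frac25$. So we can fix $\Gamma\in\mathcal G$ for which at least three quarters of $Q_n$ is good.

Fix $i$. Starting with $Q_n$, split a cube into $2^d$ equal cubes whenever it contains a good point and has side at least $2^i$. Each final cube $Q$ has side $2^{j-1}$ for some $i\le j\le n$, and its parent contains a good point $z$. As $Q-z\subset B_{2^j}$ and $\Gamma-z\in\mathcal G$, Lemma \ref{lem:local} gives
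\[\Big|\frac{\nu_\Gamma(Q)}{\#Q}-\rho_j\Big|\le13C\phi(2^j)\frac{2d}{2^{j-1}}\le52\,dC\varepsilon_i .\]
Also $|\nu_\Gamma(Q_n)/\#Q_n-\rho_n|\le2dC\varepsilon_i$. Let $\lambda_j$ be the proportion of $Q_n$ covered by final cubes of side $2^{j-1}$. Then $|\sum_{j=i}^n\lambda_j(\rho_j-\rho_n)|\le54\,dC\varepsilon_i$. Final cubes with $j>i$ contain no good point, so $\lambda_i\ge\frac34$. Hence for $i<n$
\[|\rho_i-\rho_n|\le72\,dC\varepsilon_i+\tfrac13\max_{i<j\le n}|\rho_j-\rho_n| ,\]
and the lemma follows by downward induction on $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
By Lemma \ref{lem:densities}, $\rho_k$ converges to some $\rho$ and $|\rho_k-\rho|=O(\varepsilon_k)$. Relative denseness gives $\rho>0$. Lemma \ref{lem:local} and \eqref{eq:iso} now yield $\norm{\nu-\rho}_\phi<\infty$. So $\Lambda\sim_\phi\rho^{-1/d}\Z^d$, by \eqref{eq:lattice} and Theorem \ref{thm:criterion}.
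\end{proof}

\section{Constructing a space with a prescribed relation}\label{sec:construction}

For a non-empty compact set $K\subset\prod_{n\ge1}\{0,\dots,n\}$, let $E_K$ be the relation $\sup_n|\kappa_n-\tilde\kappa_n|<\infty$ on $K$. The symbol $\oplus$ denotes the disjoint union of equivalence relations. This section and the next establish the following.

\begin{prop}\label{prop:realize}
For every such $K$, every gauge $\phi$ and every $d\ge1$ there is a minimal space $\X$ of translates of subsets of $\frac13\Z^d$ such that
\[E_K\ \le_B\ (\sim_\phi\text{ on }\X)\ \le_B\ E_K\oplus E_0 .\]
\end{prop}

The construction uses nested periodic grids, as for Toeplitz sequences \cite{JK}. Each block of level $n$ displays a label through fluctuations in its point count, too large to be hidden by a displacement of order $\phi$. If $\phi$ grows slowly, the label records the position of the block inside its parent. If $\phi$ grows fast there may be no room for this, and the label records an approximate position together with enough information to recover the nearby labels.

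\subsection{Parameters}
Put $N_n=64^{n+2}$ and $k_n=64^n+3$. We choose even integers $q_n,m_n$ and positive integers $L_n$ with $q_{n+1}=m_nL_nq_n$ for $n\ge0$, and amplitudes $w_n$ for $n\ge1$, such that
\begin{equation}\label{eq:param}
10\,w_nN_nq_{n-1}\le q_n,\qquad q_{n-1}+n\phi(q_n)=o(w_n),\qquad m_n2^{2k_{n+1}+1}\le2^{N_n-1}.
\end{equation}

\emph{The slow case: $\phi(t)=O(t^{1/3})$.} Take $q_n=2^{4^{n+3}}$, $L_n=1$, $m_n=q_n^3$ and $w_n=q_n^{1/2}$. Then $q_{n-1}=q_n^{1/4}$, and \eqref{eq:param} holds.

\emph{The fast case: $\phi(t)\neq O(t^{1/3})$.} For each $D>1$ there are arbitrarily large $t$ with $\phi(Dt)\ge D^{1/3}\phi(t)$, as otherwise iteration would give $\phi(t)=O(t^{1/3})$. For such $t$, every $q\in[t,2t]$ satisfies $\phi(Dq)\ge\frac12D^{1/3}\phi(q)$. Take $q_0=2$, $m_n=2^{20(n+1)}$ and $w_n=2^n\phi(q_n)$. Since $\phi$ is unbounded and sublinear, we can choose $q_n$ inductively, as a large multiple of $m_{n-1}q_{n-1}$, so that the first condition in \eqref{eq:param} holds and
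\begin{equation}\label{eq:fast}
L_{n-1}\ge4k_{n-1}+8,\qquad\phi(q_n)\ge q_{n-1},\qquad\phi(64^nq_n)\ge\tfrac12\,4^n\phi(q_n).
\end{equation}
The other two conditions in \eqref{eq:param} then hold as well.

Finally, fix a sequence $\kappa^{(0)},\kappa^{(1)},\dots$ in $K$, every tail of which is dense in $K$.

\subsection{Configurations}
A \emph{configuration} $\xi$ consists of the data (C1)--(C4) below.

\smallskip\noindent\textbf{(C1) Grids.} These are cosets $G_n\subset\Z$ of $q_n\Z$ with $G_0\supset G_1\supset\cdots$.

The intervals $[p,p+q_n)$, $p\in G_n$, are the \emph{$n$-blocks}. The \emph{depth} of an integer is the number of grids containing it. At most one integer has infinite depth, and $\xi$ is \emph{singular} if one does. For $p\in G_n$ let $\hat p$ be the left endpoint of the $(n+1)$-block containing $p$, and put
\[j_n(p)=(p-\hat p)/q_n,\qquad i_n(p)=\fl{j_n(p)/L_n}\in\{0,\dots,m_n-1\}.\]
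Thus an $(n+1)$-block consists of $m_n$ \emph{runs} of $L_n$ consecutive $n$-blocks, and $i_n$ numbers the runs.

\smallskip\noindent\textbf{(C2) Bits.} These are maps $\gamma_n:G_n\to\{0,1\}$, $n\ge1$. In the slow case they vanish. In the fast case they satisfy
\begin{equation}\label{eq:bits}
\gamma_n(p)=\begin{cases}
1&\text{if }L_n\text{ divides }j_n(p),\\
\gamma_{n+1}(\hat p+k_{n+1}q_{n+1})&\text{if }j_n(p)=1,\\
\gamma_{n+1}(\hat p-(k_{n+1}+1)q_{n+1})&\text{if }j_n(p)=2,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The \emph{window} and the \emph{label} of $p\in G_n$ are
\[V_n(p)=\big(\gamma_n(p+kq_n)\big)_{|k|\le k_n},\qquad\ell_n(p)=\big(i_n(p),V_{n+1}(\hat p)\big).\]
By \eqref{eq:param} we can fix an injective coding of the possible labels of level $n$ by binary words of length $N_n-1$.

\smallskip\noindent\textbf{(C3) Marks.} These form a map $\theta:\Z\to K$ with $\theta(t)=\kappa^{(m)}$ whenever $t$ has finite depth $m$.

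The data so far define functions $H_n:\R\to[0,3w_n]$, $n\ge1$. Cut each $n$-block $[p,p+q_n)$ into $N_n$ equal \emph{cells}, and on each cell set
\[H_n(t)=A\sin^2\big(\pi N_n(t-p)/q_n\big).\]
On the first cell $A=2w_n+\min\{w_n,\ \theta(p-q_n)_n\,\phi(q_n)\}$. On the other cells $A$ is $0$ or $w_n$, according to the successive digits of the code of $\ell_n(p)$. Then $H_n$ is continuously differentiable, and
\begin{equation}\label{eq:smooth}
|H_n'|\le1/q_{n-1},\qquad\operatorname{Lip}(H_n')\le60\,w_nN_n^2/q_n^2 .
\end{equation}
Let $h_n(t)=\fl{H_n(p)}$, where $p$ is the point of $G_{n-1}$ nearest to $t$, with ties resolved to the right. By \eqref{eq:smooth} we have $|h_n-H_n|\le2$, and the jumps of $h_n$ are $\pm1$. They occur only at midpoints of $(n-1)$-blocks, and these are integers of depth exactly $n-1$. In particular, different $h_n$ never jump at the same point.

\smallskip\noindent\textbf{(C4) Increments.} These form a map $u:\Z\to\{-1,0,1\}$ with $u(t)=\sum_n(h_n(t)-h_n(t-1))$ whenever $t$ has finite depth.

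\smallskip
All these requirements are closed and translation invariant. So the configurations form a compact metrizable space $\Omega$ in the product topology, on which $\Z$ acts by translations. The next lemma shows that $\Omega\neq\varnothing$.

\begin{lem}\label{lem:unique}
For the grids $G_n=q_n\Z$ there is exactly one choice of bits.
\end{lem}

\begin{proof}
We must show that in the fast case the recursion \eqref{eq:bits} always terminates. Suppose that it visits points $s_nq_n$ for all large $n$, and put $a_n=m_nL_n\ge4k_n+8$. Then $s_n\equiv1$ or $2$ modulo $a_n$, and $|s_{n+1}|\le|s_n|/a_n+k_{n+1}+2$. So $|s_{n+1}|/a_{n+1}\le\frac14|s_n|/a_n+\frac14$. For all large $n$ we get $|s_n|<a_n/2$, and hence $s_n\in\{1,2\}$. But $s_n\in\{1,2\}$ implies $s_{n+1}\in\{k_{n+1},-k_{n+1}-1\}$, a contradiction.
\end{proof}

\begin{lem}\label{lem:decode}
In the fast case, $V_n(p)$ and $\ell_n(p)$ determine, for each $|k|\le k_n-2$, the label $\ell_n(p+kq_n)$ and whether $p+kq_n\in G_{n+1}$.
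\end{lem}

\begin{proof}
By \eqref{eq:bits}, a point $r\in G_n$ begins a run if and only if $\gamma_n(r)=1$ and $\gamma_n(r-q_n)=\gamma_n(r-2q_n)=0$. So $V_n(p)$ shows which points of the given range begin a run. Together with $i_n(p)$ this determines $i_n$ throughout the range. It also determines the points of $G_{n+1}$, which are those that begin run number $0$.

There is at most one such point $r$ in the range. If there is none, all labels in the range have the same second entry. Otherwise the second entry is $V_{n+1}(r-q_{n+1})$ before $r$ and $V_{n+1}(r)$ from $r$ on, and one of these two windows is part of $\ell_n(p)$. They overlap in all but one bit each. By \eqref{eq:bits} the two remaining bits are $\gamma_n(r+2q_n)$ and $\gamma_n(r+q_n)$, both of which appear in $V_n(p)$.
\end{proof}

\subsection{The space}
Let $Y\subset\Omega$ be a minimal non-empty closed invariant set. Put
\[\Lambda_\xi=\{t+i/3:\ t,i\in\Z,\ 0\le i<2+u(t)\}\times\Z^{d-1},\qquad\X=\{\Lambda_\xi+v:\ \xi\in Y,\ v\in[0,1]^d\}.\]
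The map $\xi\mapsto\Lambda_\xi$ is continuous and equivariant, so $\X$ is a minimal space of Delone sets.

Let $F:\R\to\Z$ be the right-continuous step function with $F(0)=0$ and jump $u(t)$ at each integer $t$. By (C4),
\begin{equation}\label{eq:Fh}
\Big|F(t)-\sum_{l\ge1}(h_l(t)-h_l(0))\Big|\le1 .
\end{equation}
The jumps of the functions $h_l$, $l>n$, occur at distinct points of $G_n\cup(G_n+q_n/2)$. Therefore
\begin{equation}\label{eq:FH}
\Big|F(t)-\sum_{l=1}^n(H_l(t)-H_l(0))\Big|\le4n+6\qquad\text{for }|t|\le2q_n .
\end{equation}

\section{Proof of Theorem \ref{thm:list}}\label{sec:list}

Objects attached to a second configuration $\tilde\xi$ carry a tilde. We write $\xi\sim\tilde\xi$ if $\Lambda_\xi\sim_\phi\Lambda_{\tilde\xi}$. Every configuration is equivalent to its translates.

\begin{lem}\label{lem:height}
We have $\xi\sim\tilde\xi$ if and only if $F(t)-\tilde F(t)=O(\phi(|t|))$.
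\end{lem}

\begin{proof}
We use Theorem \ref{thm:criterion} and the formula $\nu_{\Lambda_\xi}(z)=2+u(z_1)$. Necessity follows by testing on the cubes $\{1,\dots,t\}^d$ and $\{1-t,\dots,0\}^d$. For sufficiency, split $S\subset B_R$ into maximal segments in the first coordinate direction. Each contributes $O(\phi(R))$ to the difference of the counts, and two edges to $\partial S$.
\end{proof}

Let $Y_0\subset Y$ be the compact set of configurations in which $0$ has infinite depth.

\begin{lem}\label{lem:singular}
The map $\xi\mapsto\theta(0)$ sends $Y_0$ onto $K$. For $\xi,\tilde\xi\in Y_0$ we have $\xi\sim\tilde\xi$ if and only if $\theta(0)\,E_K\,\tilde\theta(0)$.
\end{lem}

\begin{proof}
For each $m$, any configuration has a translate in which $0$ has depth $m$, so that $\theta(0)=\kappa^{(m)}$. Every point of $K$ is a subsequential limit of $(\kappa^{(m)})$, and surjectivity follows from compactness of $Y$.

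Let $\xi,\tilde\xi\in Y_0$, with marks $\kappa,\tilde\kappa$ at $0$. They have the same grids, the same bits by Lemma \ref{lem:unique}, and the same marks away from $0$. So $H_n$ and $\tilde H_n$ differ only on the first cell of $[q_n,2q_n)$, and $h_n=\tilde h_n$ outside $[q_n,2q_n]$. These intervals are disjoint. By \eqref{eq:Fh}, $F-\tilde F=H_n-\tilde H_n+O(1)$ on $[q_n,2q_n]$, and $F-\tilde F$ is bounded off these intervals. For large $n$, \eqref{eq:param} gives $\max|H_n-\tilde H_n|=|\kappa_n-\tilde\kappa_n|\phi(q_n)$. Since $\phi(q_n)\le\phi\le2\phi(q_n)$ on $[q_n,2q_n]$, Lemma \ref{lem:height} completes the proof.
\end{proof}

Let $p_n$ denote the left endpoint of the $n$-block containing $0$.

\begin{lem}\label{lem:regular}
Let $\xi,\tilde\xi$ be non-singular. Then $\xi\sim\tilde\xi$ if and only if $\ell_n(p_n)=\tilde\ell_n(\tilde p_n)$ for all large $n$.
\end{lem}

\begin{proof}
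Suppose that $\xi\sim\tilde\xi$. We have $\sum_{l<n}3w_l\le2q_{n-1}$. So by \eqref{eq:param}, \eqref{eq:FH} and Lemma \ref{lem:height}, $H_n-\tilde H_n$ is within $o(w_n)$ of a constant on $[-2q_n,2q_n]$. Both functions have minimum $0$ there. Hence $|H_n-\tilde H_n|\le w_n/4$ on this interval for all large $n$.

At the center of the first cell of $[p_n,p_n+q_n)$ we have $H_n\ge2w_n$, and so $\tilde H_n\ge\frac74w_n$. This point therefore lies in the first cell of an $n$-block $[r_n,r_n+q_n)$ of $\tilde\xi$, at a place where the factor $\sin^2$ is at least $\frac7{12}$. In particular $|p_n-r_n|<q_n/2$. The center of every other cell of $[p_n,p_n+q_n)$ lies in the corresponding cell of $[r_n,r_n+q_n)$, with the same factor. Comparing values at these centers shows that all digits agree, that is, $\ell_n(p_n)=\tilde\ell_n(r_n)$.

In particular the run numbers agree, so $|p_{n+1}-\hat r_n|<L_nq_n\le q_{n+1}/2$, where $\hat r_n$ is taken in $\tilde\xi$. As $|p_{n+1}-r_{n+1}|<q_{n+1}/2$ too, we get $\hat r_n=r_{n+1}$. Thus the blocks $[r_n,r_n+q_n)$ are eventually nested. Since $\tilde\xi$ is non-singular, neither of their endpoints is eventually constant, and they exhaust $\R$. So $r_n=\tilde p_n$ for large $n$, as required.

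Conversely, suppose that the labels agree for $n\ge n_0$. In the slow case $i_n=j_n$, so $p_n-\tilde p_n$ is eventually constant and the two systems of grids differ by a translation. A non-singular configuration is in this case determined by its grids. Hence $\tilde\xi$ is a translate of $\xi$.

Consider the fast case, and let $n>n_0$. The labels of level $n-1$ give
\[V_n(p_n)=\tilde V_n(\tilde p_n),\qquad|p_n-\tilde p_n|\le L_{n-1}q_{n-1}=2^{-20n}q_n .\]
By Lemma \ref{lem:decode}, for $|k|\le k_n-2$ the points $p_n+kq_n$ and $\tilde p_n+kq_n$ have the same label of level $n$, and either both or neither lie in the respective grids of level $n+1$. If both do, they equal $p_{n+1}+k'q_{n+1}$ and $\tilde p_{n+1}+k'q_{n+1}$, where $k'=0$ for $k\le0$ and $k'=1$ for $k>0$. The argument can then be repeated one level higher. So the two points have the same depth. This depth is finite, and hence their marks agree. It follows that corresponding blocks with $|k|\le k_n-3=64^n$ have the same amplitudes, and so
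\begin{equation}\label{eq:shift}
H_n(t)=\tilde H_n(t+\tilde p_n-p_n)\qquad\text{for }|t|\le64^nq_n .
\end{equation}

Put $D_n(t)=H_n(t)-H_n(0)-\tilde H_n(t)+\tilde H_n(0)$. For $|t|\le64^nq_n$, concavity gives $|t|\phi(q_n)/q_n\le64^n\phi(|t|)$. So by \eqref{eq:smooth} and \eqref{eq:shift},
\[|D_n(t)|\le\frac{60\,w_nN_n^2}{q_n^2}\,2^{-20n}q_n|t|=60\cdot2^{24-7n}\,\frac{|t|\phi(q_n)}{q_n}\le2^{30-n}\phi(|t|).\]
For $|t|>64^nq_n$, \eqref{eq:fast} gives $|D_n(t)|\le6w_n\le12\cdot2^{-n}\phi(|t|)$. The finitely many $D_n$ with $n\le n_0$ are bounded. Hence $\sum_n|D_n(t)|=O(\phi(|t|))$.

For large $|t|$, apply \eqref{eq:FH} with the least $n$ such that $|t|\le2q_n$. The error $4n+6$ is $O(\phi(|t|))$, because $\phi(|t|)\ge\phi(q_{n-1})\ge q_{n-2}\ge 2^{n-1}$. So $F(t)-\tilde F(t)=O(\phi(|t|))$, and $\xi\sim\tilde\xi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:realize}]
We use the Borel right inverses recalled in Appendix \ref{app}. The surjection $Y\times[0,1]^d\to\X$ shows that $\sim_\phi$ on $\X$ is bireducible with $\sim$ on $Y$. By Lemma \ref{lem:singular}, $\sim$ on $Y_0$ is bireducible with $E_K$, which gives the first reduction.

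By Lemma \ref{lem:absorb}(a), the union $[Y_0]$ of the classes meeting $Y_0$ is Borel, and $\sim$ on $[Y_0]$ reduces to $E_K$. Every singular configuration in $Y$ has a translate in $Y_0$, so $Y\setminus[Y_0]$ consists of non-singular configurations. By Lemma \ref{lem:regular}, concatenating the codes of $\ell_1(p_1),\ell_2(p_2),\dots$ reduces $\sim$ on this set to $E_0$. Together these maps give the second reduction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:list}]
Theorem \ref{thm:main} shows that (i) implies (ii). A relation with one class is realized by the space of translates of $\Z^d$. Let $E$ be non-smooth. By Lemma \ref{lem:normal} it is bireducible with some $E_K$, and by Lemma \ref{lem:absorb}(b) we have $E_K\oplus E_0\le_BE\oplus E_0\le_BE$. So the space of Proposition \ref{prop:realize} is as required.
\end{proof}

\appendix
\section{Two lemmas on $K_\sigma$ equivalence relations}\label{app}

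We use two known results. A continuous surjection between compact metric spaces has a Borel right inverse, a special case of \cite[Theorem 18.18]{Ke}. If $E$ is a non-smooth Borel equivalence relation on a Polish space, then some continuous injection reduces $E_0$ to $E$ \cite{HKL}. Below, $E$ is a $K_\sigma$ equivalence relation on a non-empty Polish space $Z$.

\begin{lem}\label{lem:absorb}
\textup{(a)} If $C\subset Z$ is compact, then the union $[C]$ of the classes meeting $C$ is Borel, and $E|_{[C]}\le_BE|_C$.
\textup{(b)} If $E$ is not smooth, then $E\oplus E_0\le_BE$.
\end{lem}

\begin{proof}
(a) Write $E\cap(Z\times C)=\bigcup_kP_k$ with $P_k$ compact. Then $[C]$ is the union of the first projections of the $P_k$. Given $z\in[C]$, take the least $k$ whose projection contains $z$, apply a Borel right inverse of that projection, and take the second coordinate.

(b) Let $C$ be the image of a continuous injective reduction of $E_0$ to $E$. Interleaving with $00\cdots$ or with $11\cdots$ shows that $E_0\oplus E_0\le_BE_0$. So by (a),
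\[E\oplus E_0\le_BE|_{Z\setminus[C]}\oplus E_0\oplus E_0\le_BE|_{Z\setminus[C]}\oplus E|_C\le_BE.\qedhere\]
\end{proof}

Rosendal \cite{Ro} proved that every $K_\sigma$ equivalence relation reduces to the bounded difference relation on $\prod_n\{0,\dots,n\}$. We need a variant in which the image is compact.

\begin{lem}\label{lem:normal}
$E$ is bireducible with $E_K$ for some compact $K\subset\prod_{n\ge1}\{0,\dots,n\}$.
\end{lem}

\begin{proof}
The space $Z$ is a projection of $E$, and so is a union of non-empty compact sets $Z_0,Z_1,\dots$. Define $\pi:\{0,1\}^\N\to Z$ by mapping the cylinder $[0^k1]$ continuously onto $Z_k$, and the zero sequence anywhere. This surjection is continuous on each of countably many compact pieces. So it is Borel, it has a Borel right inverse, and it pulls $E$ back to a $K_\sigma$ relation. We may therefore assume that $Z=\{0,1\}^\N$.

Write $E=\bigcup_{k\ge1}P_k$, where the $P_k$ are increasing, compact, symmetric and contain the diagonal. Join distinct words $v,v'\in\{0,1\}^m$ by an edge of length $k$ if $k$ is least such that $P_k$ meets $[v]\times[v']$. Let $d_m$ be the resulting path metric, which may take the value $\infty$. For $v\in\{0,1\}^m$ define the continuous function
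\[f_v(a)=\min\{m,\,d_m(v,a_1\cdots a_m)\}.\]
If $(a,b)\in P_k$, then $|f_v(a)-f_v(b)|\le k$ for all $v$.

Conversely, suppose that this inequality holds for all $v$. For $m>k$, taking $v=a_1\cdots a_m$ gives $d_m(a_1\cdots a_m,b_1\cdots b_m)\le k$. So there are pairs $(x^i,y^i)\in P_k$, $1\le i\le k$, such that $a$ and $x^1$, each $y^i$ and $x^{i+1}$, and $y^k$ and $b$ agree in their first $m$ digits. Letting $m\to\infty$ along a subsequence yields a $P_k$-chain from $a$ to $b$. Thus $a\,E\,b$.

List the non-empty words by increasing length, so that the $n$th has length at most $n$. Then $a\mapsto(f_v(a))_v$ is a continuous reduction of $E$ to $E_K$, where $K$ is its image. A Borel right inverse is a reduction in the other direction.
\end{proof}

\end{document}
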